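\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathsf{A}}

\newtheorem{lm}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\begin{document}

\title[Steinberg groups and rank reduction]{Bounded generation of Steinberg groups\\ via rank reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kunyavski\u\i, Lavrenov, Plotkin and Vavilov that simply laced Steinberg groups $\St(\Phi,R)$ over Dedekind rings of arithmetic type are boundedly elementarily generated. Tavgen's rank reduction, carried out inside the Steinberg group, leaves only the cases $\Phi=\A_2,\A_3$. For the other root systems, nothing has to be known about $\K_2(\Phi,R)$ or about the Chevalley group. The same argument covers $\St(\mathsf F_4,R)$ when $R$ has infinitely many units.
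\end{abstract}

\maketitle

\section*{Introduction}

Let $\Phi$ be a reduced irreducible root system of rank $\ge2$ and let $R$ be a commutative ring. The Steinberg group $\St(\Phi,R)$ comes with elementary generators $x_\alpha(r)$, $\alpha\in\Phi$, $r\in R$. We say that it has \emph{width} $\le N$ if each of its elements is a product of at most $N$ of them. It is {\bf boundedly elementarily generated} if this holds for some $N$.

For Chevalley groups over arithmetic rings, the study of this property goes back to David Carter and Gordon Keller \cite{CK} and to Oleg Tavgen \cite{Tav}; see \cite{KPV,KPV2} for the history. For Steinberg groups, Boris Kunyavski\u\i, Andrei Lavrenov, Eugene Plotkin and Nikolai Vavilov proved the following in response to a question of Alexei Myasnikov.

\begin{maintheorem}[{\cite[Theorem B]{KLPV}}]\label{A}
Let $R$ be a Dedekind ring of arithmetic type and $\Phi$ an irreducible simply laced root system. Suppose that either $\operatorname{rk}\Phi\ge3$, or $\Phi=\A_2$ and $R^*$ is infinite. Then $\St(\Phi,R)$ is boundedly elementarily generated.
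\end{maintheorem}

Their proof, the only earlier one we know of, controls both ends of the extension
$$
1\to\K_2(\Phi,R)\to\St(\Phi,R)\to\mathrm G_{\mathrm{sc}}(\Phi,R)\to1
$$
for every $\Phi$. In addition to results on linear groups, it draws on the following.

\smallskip
$\bullet$ Bounded generation of $\mathrm G_{\mathrm{sc}}(\Phi,R)$. This comes from Tavgen's rank reduction and Hideya Matsumoto's theorem \cite{Mat} that the group is generated by root unipotents.

\smallskip
$\bullet$ Michael Stein's surjective stability theorems for $\K_2$ \cite{St78}, along the embeddings $\mathsf D_l\subset\mathsf D_{l+1}$ and $\mathsf D_5\subset\mathsf E_6\subset\mathsf E_7\subset\mathsf E_8$.

\smallskip
$\bullet$ Matsumoto's description of $\K_2(\Phi,-)$ for fields \cite{Mat} and Stein's centrality criterion \cite{St71}. These complete the proof that $\K_2(\Phi,R)$ is central and isomorphic to $\K_2(R)$.

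\smallskip
The last item can be spared, since only the finiteness of the kernel matters. But this route still has to bound $\K_2(\Phi,R)$ in types $\mathsf D$ and $\mathsf E$, which is the task of the stability theorems.

We avoid all three items by changing the order of the steps. We first pass from matrices to the Steinberg group in rank $3$, and only then raise the rank. The second step is elementary and works over any ring.

\begin{maintheorem}\label{B}
Let $R$ be a commutative ring such that $\St(\A_3,R)$ has width $\le N$. Then $\St(\Phi,R)$ has width $\le N|\Phi|$ for every irreducible simply laced root system $\Phi$ of rank $\ge3$.
\end{maintheorem}

The idea behind Theorem~\ref{B} is Tavgen's \cite{Tav}. It was developed for elementary Chevalley groups in \cite{VSS} and \cite[Theorem~3.2]{KPV}, and is applied to those groups in \cite{KLPV}. In type $\A$, a related reduction occurs in the work of Keith Dennis and Leonid Vaserstein \cite{DV}. It is also a familiar principle that computations with the commutator formula lift to Steinberg groups; see, for example, \cite[\S\,3]{LSV}. Our contribution is the observation that lifting this particular computation makes the study of $\K_2(\Phi,R)$ unnecessary. We prove the lifted version in full, from the defining relations.

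For the first step we quote three known results, all about linear groups: bounded generation of $\SL(n,R)$, finiteness of the stable group $\K_2(R)$, and injective stability for $\K_2(n,R)$. These are deep theorems. They are also used in \cite{KLPV}, and we do not simplify them. The gain is that, beyond them, the proof needs only the short argument of \S\,\ref{reduction}.

The method also reaches a multiply laced case left open in \cite[Problem~2]{KLPV}.

\begin{maintheorem}\label{C}
If $R$ is a Dedekind ring of arithmetic type and $R^*$ is infinite, then $\St(\mathsf F_4,R)$ is boundedly elementarily generated.
\end{maintheorem}

After fixing notation in \S\,\ref{prelim}, we prove Theorem~\ref{B} in \S\,\ref{reduction}. The linear case occupies \S\,\ref{linear}. Theorems~\ref{A} and~\ref{C} are deduced in \S\,\ref{proofs}, and \S\,\ref{remarks} contains some comments.

\section{Notation and preliminaries}\label{prelim}

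\subsection{Steinberg groups}
Fix a set $\Pi$ of simple roots of $\Phi$, and let $\Phi^+$, $\Phi^-$ be the sets of positive and negative roots. The group $\St(\Phi,R)$ is presented by the generators $x_\alpha(r)$ and the relations $x_\alpha(r)x_\alpha(s)=x_\alpha(r+s)$ and
\begin{equation}\label{comm}
[x_\alpha(r),x_\beta(s)]=\prod_{\substack{i,j\ge1\\ i\alpha+j\beta\in\Phi}}x_{i\alpha+j\beta}(N_{\alpha\beta ij}\,r^is^j),\qquad\beta\ne-\alpha.
\end{equation}
Here $[g,h]=ghg^{-1}h^{-1}$, and the integers $N_{\alpha\beta ij}$ are the structure constants attached to a Chevalley basis \cite{Stb,St71}. Another choice of the basis only replaces some of the $x_\alpha(r)$ by $x_\alpha(-r)$.

Put $X_\alpha=\{x_\alpha(r)\mid r\in R\}$. For $\Sigma\subseteq\Phi$, let $X(\Sigma)$ be the subgroup \emph{of the Steinberg group} generated by the $X_\alpha$ with $\alpha\in\Sigma$, and put $U^\pm=X(\Phi^\pm)$. Products and powers of subsets of a group are understood as sets of products. Relation \eqref{comm} gives at once:
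\begin{itemize}
\item[$(*)$] if $-\alpha\notin\Sigma$, and $\Sigma$ contains every root $i\alpha+j\beta$ with $\beta\in\Sigma$ and $i,j\ge1$, then $X_\alpha$ normalises $X(\Sigma)$.
\end{itemize}

The next two lemmas are standard.

\begin{lm}\label{unip}
Every element of $U^+$ or $U^-$ is a product of at most $|\Phi^+|$ elementary generators.
\end{lm}

\begin{proof}
List the positive roots $\beta_1,\dots,\beta_m$ in order of non-decreasing height. By $(*)$, the group $X_{\beta_k}$ normalises $X(\{\beta_{k+1},\dots,\beta_m\})$. Descending induction on $k$ gives $U^+=X_{\beta_1}\cdots X_{\beta_m}$. The same argument applies to $U^-$.
\end{proof}

\begin{lm}\label{gen}
If $\Phi$ is simply laced, then the subgroups $X_\alpha$ and $X_{-\alpha}$, $\alpha\in\Pi$, generate $\St(\Phi,R)$.
\end{lm}

\begin{proof}
A positive root $\gamma\notin\Pi$ can be written as $\alpha+\beta$ with $\alpha\in\Pi$ and $\beta\in\Phi^+$. Then \eqref{comm} reads $[x_\alpha(1),x_\beta(s)]=x_\gamma(\pm s)$, and we use induction on the height. Negative roots are treated in the same way.
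\end{proof}

\subsection{Standard subsystems}
Let $J\subseteq\Pi$ be a connected part of the Dynkin diagram with at least two vertices. Let $\Delta_J$ consist of the roots that are linear combinations of $J$, and put
$$
L_J=X(\Delta_J),\qquad U_J^\pm=X(\Phi^\pm\cap\Delta_J),\qquad V_J^\pm=X(\Phi^\pm\setminus\Delta_J).
$$
For $\alpha,\beta\in\Delta_J$, all roots occurring in \eqref{comm} belong to $\Delta_J$. Thus the defining relations of $\St(\Delta_J,R)$ are among those of $\St(\Phi,R)$, and there is a surjective homomorphism
\begin{equation}\label{onto}
\St(\Delta_J,R)\to L_J,\qquad x_\alpha(r)\mapsto x_\alpha(r).
\end{equation}
We will not need to know whether it is injective.

\subsection{Arithmetic case}
A \emph{Dedekind ring of arithmetic type} is the ring $R$ of $S$-integers of a global field $F$, where $S$ is a finite non-empty set of places that includes all archimedean ones. The residue field at a non-archimedean place $v$ is denoted by $\kappa_v$; it is finite.

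\section{Rank reduction in Steinberg groups: proof of Theorem~\ref{B}}\label{reduction}

In the following lemma $\Phi$ need not be simply laced, and $R$ is any commutative ring.

\begin{lm}\label{key}
Suppose that $\St(\Delta_J,R)$ has width $\le N$, and consider the subset $Y=(U^+U^-)^N$ of $\St(\Phi,R)$. Then $gY=Y$ for all $g\in L_J$.
\end{lm}

\begin{proof}
Each $X_\alpha$ with $\alpha\in\Delta_J$ is contained in $U_J^+U_J^-$. By the hypothesis and \eqref{onto},
$$
L_J=(U_J^+U_J^-)^N.
$$
A root lies in $\Phi^+\setminus\Delta_J$ exactly when it has a positive coefficient at some simple root outside $J$. This property passes from $\beta$ to $i\alpha+j\beta$ when $\alpha\in\Delta_J$ and $j\ge1$. By $(*)$, the group $L_J$ normalises $V_J^+$, and likewise $V_J^-$.

It follows that $U^\pm=U_J^\pm V_J^\pm$, and that each of the sets $U_J^+$, $U_J^-$ can be moved past each of the sets $V_J^+$, $V_J^-$. Hence
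$$
Y=(U_J^+V_J^+U_J^-V_J^-)^N=(U_J^+U_J^-)^N\,(V_J^+V_J^-)^N=L_J\,(V_J^+V_J^-)^N.
$$
The right-hand side is invariant under left multiplication by $L_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $Y=(U^+U^-)^N$, and let $H$ be the subgroup of all $g\in\St(\Phi,R)$ with $gY=Y$. The Dynkin diagram of $\Phi$ is a tree with simple edges and at least three vertices. So every $\alpha\in\Pi$ lies in a connected part $J$ with three vertices, and $\Delta_J$ has type $\A_3$. By Lemma~\ref{key}, we have $X_{\pm\alpha}\subseteq L_J\subseteq H$.

Lemma~\ref{gen} now shows that $H=\St(\Phi,R)$. Since $1\in Y$, we get $Y=\St(\Phi,R)$. By Lemma~\ref{unip}, the width is at most $2N|\Phi^+|=N|\Phi|$.
\end{proof}

\section{The linear case}\label{linear}

In this section $R$ is a Dedekind ring of arithmetic type and $n\ge3$. Write $\St(n,R)=\St(\A_{n-1},R)$, and let $\E(n,R)\le\SL(n,R)$ be the group generated by the elementary transvections. Let $\K_2(n,R)$ be the kernel of the natural surjection $\pi\colon\St(n,R)\to\E(n,R)$, and let $\K_2(R)=\varinjlim\K_2(n,R)$. We state the three results that we quote.

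In the number case, the first is due to Carter and Keller \cite{CK} and to Carter, Keller and Eugene Paige; see \cite[Theorem~1.2]{Mor}. In the function case it is due to Alexander Trost. Both cases are included in \cite[Theorem~4.1]{Tr}.

\begin{lm}\label{sl}
There is a number $L$ such that every matrix in $\E(n,R)$ is a product of at most $L$ elementary transvections.
\end{lm}

The second is due to Howard Garland \cite{Gar} for number fields, and to Hyman Bass and John Tate \cite[Chapter~II, Theorem~2.1]{BT} for function fields.

\begin{lm}\label{finite}
The group $\K_2(R)$ is finite.
\end{lm}

Those papers prove that the tame symbols $\K_2(F)\to\kappa_v^*$, taken over all non-archimedean places $v$, have a finite common kernel. We recall the usual passage to $R$. Since $\K_2$ of a finite field vanishes, the localisation sequence \cite[Chapter~V, \S\,6]{W} embeds $\K_2(R)$ into the subgroup of $\K_2(F)$ on which the tame symbols at all $v\notin S$ are trivial. This subgroup contains the common kernel with finite index, because $S$ and the fields $\kappa_v$ are finite.

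The third result is injective stability. Part 1) is the case of Dedekind rings in the theorem of Wilberd van der Kallen \cite{Ka76} and of Andrei Suslin and Marat Tulenbaev \cite[Corollary~4.2]{ST}. Part 2) is due to van der Kallen \cite[Theorem~1]{Ka81}.

\begin{lm}\label{inj}
The natural map $\K_2(n,R)\to\K_2(R)$ is injective in each of the following cases:

{\rm 1)} $n\ge4$;

{\rm 2)} $n=3$ and $R^*$ is infinite.
\end{lm}

As in \cite{KLPV}, these facts settle type $\A$. We will use the conclusion only for $n=3,4$.

\begin{lm}\label{base}
In both cases of Lemma~\ref{inj}, the group $\St(n,R)$ is boundedly elementarily generated.
\end{lm}

\begin{proof}
By Lemmas~\ref{finite} and~\ref{inj}, the kernel of $\pi$ is finite. Choose $M$ such that each of its elements is a product of at most $M$ elementary generators. Given $g\in\St(n,R)$, Lemma~\ref{sl} provides a product $h$ of at most $L$ elementary generators with $\pi(h)=\pi(g)$. Then $g=h\cdot h^{-1}g$ is a product of at most $L+M$ of them.
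\end{proof}

\section{Proofs of Theorems~\ref{A} and~\ref{C}}\label{proofs}

\subsection{Simply laced root systems}

\begin{proof}[Proof of Theorem~\ref{A}]
For $\Phi=\A_2$ and $R^*$ infinite, apply Lemma~\ref{base} with $n=3$. For $\operatorname{rk}\Phi\ge3$, apply Lemma~\ref{base} with $n=4$ and then Theorem~\ref{B}.
\end{proof}

\subsection{The root system $\mathsf F_4$}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{base}, the group $\St(\A_2,R)$ has width $\le N$ for some $N$. The two long simple roots of $\mathsf F_4$ span a standard subsystem of type $\A_2$, and so do the two short ones. By Lemma~\ref{key}, the set $Y=(U^+U^-)^N$ is invariant under left multiplication by $X_{\pm\alpha}$ for every $\alpha\in\Pi$.

These subgroups again generate the whole Steinberg group. Indeed, the element $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ conjugates $X_\beta$ onto $X_{s_\alpha\beta}$, where $s_\alpha$ is the reflection in $\alpha$ \cite[\S\,3]{St71}, and every root is obtained from a simple one by simple reflections. Hence $Y=\St(\mathsf F_4,R)$, and Lemma~\ref{unip} bounds the width by $48N$.
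\end{proof}

\section{Concluding remarks}\label{remarks}

$\bullet$ For simply laced $\Phi$ of rank $\ge3$ we have obtained the bound $(L+M)|\Phi|$, with $L$ and $M$ as in Lemma~\ref{base} for $n=4$. By \cite[Theorem~4.1]{Tr}, the number $L$ can be chosen independently of $R$. So the uniform bounds asked for in \cite[\S\,7]{KLPV} would follow, for all these $\Phi$, from a uniform bound on the lengths of the elements of $\K_2(4,R)$.

\smallskip
$\bullet$ In $\mathsf B_l$ and $\mathsf C_l$, $l\ge3$, every simple root lies in a standard subsystem of type $\A_3$, $\mathsf B_3$ or $\mathsf C_3$. The argument for Theorem~\ref{C} therefore reduces bounded generation of $\St(\mathsf B_l,R)$ and $\St(\mathsf C_l,R)$ over arithmetic rings to the case $l=3$.

\smallskip
$\bullet$ Our proof bypasses the isomorphism $\K_2(\Phi,R)\cong\K_2(R)$ of \cite[Theorem~F]{KLPV} and does not reprove it. That result keeps its independent interest.

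\end{document}
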